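\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Quasilinear Schr\"odinger equations with indefinite potentials]
{A finite dimensional approach to quasilinear Schr\"odinger equations with
indefinite potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Zhou that the equation
\[
-\Delta u+V(x)u-u\Delta(u^{2})=g(u)\qquad\text{in }\R^N,
\]
with indefinite $V$ and $4$-superlinear $g$, has a nontrivial solution. Morse
theory and the Cerami condition are replaced by Galerkin approximation and the
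Brouwer degree. The proof needs neither the invertibility of $-\Delta+V$ nor
the condition $g(t)=o(t)$ at zero. For odd $g$, the same estimates give
solutions of arbitrarily large energy.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the quasilinear Schr\"odinger equation
\begin{equation}\label{eq}
-\Delta u+V(x)u-u\Delta(u^{2})=g(u)\qquad\text{in }\R^N.
\end{equation}
It describes standing waves $\mathrm{e}^{-i\omega t}u(x)$ in a model of
superfluid films \cite{Ku}. There $V$ is the external potential minus $\omega$,
so high frequencies make the operator $-\Delta+V$ indefinite. The energy
associated with \eqref{eq} is
\[
J(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)+\int u^2|\nabla u|^2-\int G(u),
\qquad G(t)=\int_0^tg(s)\,ds.
\]

Early existence results \cite{LW,PSW} came from constrained minimization.
Liu-Wang-Wang \cite{LWW} and Colin-Jeanjean \cite{CJ} then found a substitution
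$u=f(v)$ which makes the equation semilinear. When $\inf V>0$, the new
functional $\Phi(v)=J(f(v))$ has the mountain pass geometry; see \cite{FS,Wu}
for two of the many works on this case.

Indefinite potentials were treated on the line by Shen-Han \cite{SH}, who used
a local linking theorem, and in higher dimensions by Liu-Zhou \cite{LZ}. The
existence proof in \cite{LZ} has four parts: the Cerami condition, a local
linking at zero, the computation of the critical groups at infinity, and two
theorems of infinite dimensional Morse theory. Yin-Liu-Li \cite{YLL} follow the
same plan for the equation with the opposite sign of the quasilinear term. For
linking arguments involving higher eigenvalues, see also Silva-Silva \cite{SS}.

Our purpose is to prove the results of \cite{LZ} by elementary means. We work
under the following hypotheses from that paper, where $2^*=2N/(N-2)$ if
$N\ge3$, and $2^*=\infty$ if $N\le2$.

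\begin{itemize}
\item[$(V)$] $V\in C(\R^N)$, $\inf V>-\infty$, and each set $\{V\le M\}$ has
finite measure.
\item[$(g_0)$] $g\in C(\R)$, and $|g(t)|\le C(|t|+|t|^{p-1})$ for some $C>0$
and $4<p<2\cdot2^*$.
\item[$(g_1)$] For some $\mu>4$, we have $0<\mu G(t)\le tg(t)$ whenever
$t\ne0$.
\end{itemize}

Two observations shorten the argument. The first is that the principal part of
$\Phi$ is convex, once a constant is added to $V$. So critical points of finite
dimensional restrictions of $\Phi$ pass to the limit by Minty's device
\cite{Mi}, together with their energies. No compactness condition on $\Phi$ has
to be verified, and all deformations take place in $\R^n$. The second is that
one should require $f(v)$, rather than $v$, to be orthogonal to the negative
eigenfunctions. On this curved set a lower bound for $\Phi$ can be read off
from $J$ by scaling. The degree does not notice the curvature, because
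$tf(t)>0$ for $t\ne0$.

The remaining ideas are borrowed. Approximating by finite dimensional spaces,
and deforming first at negative and then at positive levels, is the method
behind the local linking theorem of Li-Willem \cite{LiW}. Testing the equation
with $v$ itself appears in \cite[\S3]{LZ}. Section~\ref{s4} adapts the
intersection argument of the symmetric mountain pass theorem \cite{AR}.

To state the results, fix $m>0$ with $\tilde V:=V+m\ge1$. Let $X$ be the
Hilbert space of all $u\in H^1(\R^N)$ for which
\[
\|u\|^2=\int\big(|\nabla u|^2+\tilde Vu^2\big)<\infty,
\]
and write $|\cdot|_s$ for the $L^s$-norm. By $(V)$, the embedding
$X\hookrightarrow L^2$ is compact \cite{BW}. Hence $-\Delta+V$ has eigenvalues
$\lambda_1\le\lambda_2\le\cdots\to\infty$, with eigenfunctions $\phi_i$ that
form an orthonormal basis of $L^2$ and an orthogonal basis of $X$. A
\emph{solution} of \eqref{eq} will be a function $u\in X\cap L^\infty$ such that
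\begin{equation}\label{weak}
\int\big((1+2u^2)\nabla u\cdot\nabla\psi+2u|\nabla u|^2\psi+Vu\psi\big)
=\int g(u)\psi\qquad\text{for all }\psi\in C_c^\infty(\R^N).
\end{equation}

\begin{thm}\label{t1}
Under $(V)$, $(g_0)$ and $(g_1)$, equation \eqref{eq} has a nontrivial
solution.
\end{thm}

\begin{thm}\label{t2}
If in addition $g$ is odd, then \eqref{eq} has solutions $u_n$ with
$J(u_n)\to+\infty$.
\end{thm}

\begin{rem}
Theorem \ref{t1} contains \cite[Theorem 1.1]{LZ}, which also assumes that $0$
is not an eigenvalue of $-\Delta+V$ and that $g(t)=o(t)$ as $t\to0$. Theorem
\ref{t2} is \cite[Theorem 1.2]{LZ}. As in that paper, the solutions have the
form $f(v)$ with $v$ a critical point of $\Phi$ on $X$. No result of \cite{LZ}
is used below.
\end{rem}

Section~\ref{s2} reduces the problem to finite dimensions. Theorems \ref{t1}
and \ref{t2} are proved in Sections \ref{s3} and \ref{s4}.

\section{Variational reformulation and Galerkin approximation}\label{s2}

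As in \cite{CJ,LWW}, let $f$ be the inverse of
$s\mapsto\int_0^s\sqrt{1+2\sigma^2}\,d\sigma$. It is an odd, increasing
diffeomorphism of $\R$, and $f'=(1+2f^2)^{-1/2}$.

\begin{prop}\label{pf}
For $t\ne0$ we have
\begin{enumerate}
\item $|f(t)|\le|t|\le|f(t)|+f^2(t)$ and $f^2(t)\le\sqrt2\,|t|$;
\item $1/2\le tf'(t)/f(t)\le1$;
\item $(ff')'(t)=f'(t)^4\in(0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $s=f(t)>0$. Integrating the inequalities
\[
\max\{1,\sqrt2\,\sigma\}\le\sqrt{1+2\sigma^2}\le1+2\sigma,\qquad
\frac\sigma s\sqrt{1+2s^2}\le\sqrt{1+2\sigma^2}\le\sqrt{1+2s^2}
\]
over $0\le\sigma\le s$ gives (1) and (2). Item (3) follows from
$f''=-2f(f')^4$.
\end{proof}

Put $q=p/2\in(2,2^*)$. If $v\in X$, then $u=f(v)$ satisfies $u\in X$,
$u^2\in H^1$ and $|\nabla v|^2=|\nabla u|^2+\frac12|\nabla(u^2)|^2$. Therefore
$\Phi(v):=J(f(v))=A(v)-\Psi(v)$, where
\[
A(v)=\frac12\int\big(|\nabla v|^2+\tilde Vf^2(v)\big),\qquad
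\Psi(v)=\int\Big(G(f(v))+\frac m2f^2(v)\Big).
\]
By Proposition \ref{pf}\,(3), $A$ is convex and of class $C^1$ on $X$. The
integrand of $\Psi$ has derivative $\gamma=(g(f)+mf)f'$. Since $|ff'|\le1$,
condition $(g_0)$ and Proposition \ref{pf}\,(1) give
\begin{equation}\label{gam}
|\gamma(t)|\le C(|t|+|t|^{q-1}).
\end{equation}
So $\Psi$ is of class $C^1$ on $L^2\cap L^q$, and $\Phi\in C^1(X)$. If
$v\in X\cap L^\infty$ is a critical point of $\Phi$ and $u=f(v)$, then
$\langle\Phi'(v),\psi\sqrt{1+2u^2}\rangle=0$ is exactly \eqref{weak}. Thus we
look for bounded critical points of $\Phi$.

Condition $(g_1)$ says that $|t|^{-\mu}G(t)$ is nondecreasing in $|t|$ on each
half-line. Together with $(g_0)$, this yields $\mu\le p$ and
\begin{equation}\label{G}
0\le G(t)\le C(|t|^\mu+|t|^p)\quad\text{for all }t,\qquad
G(t)\ge c|t|^\mu\quad\text{for }|t|\ge1,
\end{equation}
with $c>0$.

\begin{lem}\label{cpt}
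If $\|u_n\|$ and $|\nabla(u_n^2)|_2$ are bounded, then a subsequence of
$\{u_n\}$ converges a.e.\ and in $L^s$ for all $s\in[2,p]$.
\end{lem}

\begin{proof}
A subsequence converges a.e.\ and in $L^2$. As $\{u_n^2\}$ is bounded in $L^1$,
the Gagliardo-Nirenberg inequality bounds it in $L^t$ for any $t\in(q,2^*)$.
Now interpolate between $L^2$ and $L^{2t}$.
\end{proof}

Let $E_n=\operatorname{span}\{\phi_1,\dots,\phi_n\}$, $E_0=\{0\}$ and
$\Phi_n=\Phi|_{E_n}$. The next lemma is our only passage to the limit.

\begin{lem}\label{lim}
For infinitely many $n$, let $v_n$ be a critical point of $\Phi_n$, and suppose
that $\sup\Phi(v_n)<\infty$. Then $\Phi$ has a critical point
$v\in X\cap L^\infty$ such that $\Phi(v_n)\to\Phi(v)$ along a subsequence.
\end{lem}

\begin{proof}
\emph{Step 1: $A(v_n)$ is bounded.} Fix $\theta\in(2,\mu/2)$ and put
$\delta=\theta/2-1$. Write $u_n=f(v_n)$ and $v_nf'(v_n)=a_nu_n$, where
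$1/2\le a_n\le1$. From $\langle\Phi'(v_n),v_n\rangle=0$ and $(g_1)$ we get
\[
\theta\Phi(v_n)\ge\delta\int|\nabla v_n|^2+
\int\Big[\Big(\frac\theta2-a_n\Big)Vu_n^2+
\Big(\frac\mu2-\theta\Big)G(u_n)\Big].
\]
Where $V>m$, the bracket is at least $\frac\delta2\tilde Vu_n^2$. On
$\{V\le m\}$ it is at least $\frac\delta2\tilde Vu_n^2-C$, because $V$ is
bounded there and $G$ is superquadratic. This set has finite measure, so
$\theta\Phi(v_n)\ge\delta A(v_n)-C$.

\emph{Step 2: the limit.} We have
$2A(v_n)=\|u_n\|^2+\frac12|\nabla(u_n^2)|_2^2$. By Lemma \ref{cpt}, we may
assume that $A(v_n)\to L$, and that $u_n\to u$ a.e.\ and in $L^s$ for
$2\le s\le p$. Since $|v_n|\le|u_n|+u_n^2$, it follows that
$v_n\to v:=f^{-1}(u)$ in $L^2\cap L^q$. Moreover
$\nabla v_n\rightharpoonup\nabla v$ in $L^2$. By lower semicontinuity and
Fatou's lemma, $v\in H^1$ and $A(v)\le L$, with $A(v)$ given by the same
integral as before. For $w\in E_n$, convexity gives
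\[
A(w)\ge A(v_n)+\langle A'(v_n),w-v_n\rangle=A(v_n)+\int\gamma(v_n)(w-v_n).
\]
Letting $n\to\infty$ and using the density of $\bigcup E_n$, we obtain
\begin{equation}\label{minty}
A(w)\ge L+\int\gamma(v)(w-v)\qquad\text{for all }w\in X.
\end{equation}

\emph{Step 3: $v\in X\cap L^\infty$.} This is De Giorgi's iteration, cf.\
\cite[Chapter 2]{LU}. For $t\ge1$, the truncation $w_t=\max\{-t,\min\{v,t\}\}$
satisfies $|w_t|\le C_t|u|$, so it belongs to $X$. By \eqref{minty} and
\eqref{gam},
\[
\frac12\int_{|v|>t}|\nabla v|^2\le A(v)-A(w_t)\le\int\gamma(v)(v-w_t)\le CI(t),
\qquad I(t):=\int_{|v|>t}|v|^q.
\]
The Sobolev inequality now gives $|(|v|-t)^+|_q^2\le CI(t)$. Let $M\ge1$ and
$t_j=M(2-2^{-j})$. On $\{|v|>t_{j+1}\}$ we have $|v|\le2^{j+2}(|v|-t_j)$, whence
\[
I(t_{j+1})\le C\,2^{qj}I(t_j)^{q/2}
\]
with $C$ independent of $M$ and $j$. Put $\nu=2q/(q-2)$ and take $M$ so large
that $CI(M)^{q/2-1}\le2^{-\nu}$. By induction, $I(t_j)\le2^{-\nu j}I(M)$. So
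$|v|\le2M$, and $v=w_{2M}\in X$.

We may now take $w=v$ in \eqref{minty}. This gives $A(v)=L$, and therefore
$\Phi(v_n)\to\Phi(v)$. Then \eqref{minty} says that $v$ minimizes
$w\mapsto A(w)-\int\gamma(v)w$ on $X$, so $\Phi'(v)=0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

We begin with the one topological fact that we quote for this proof, the
homotopy invariance of the Brouwer degree on varying domains.

\begin{prop}[{see \cite[\S4.1]{AM}}]\label{deg}
Let $O$ be a bounded, relatively open subset of $\R^\ell\times[0,T]$, with
slices $O_t$. If $F:\overline O\to\R^\ell$ is continuous and has no zero in
$\overline O\setminus O$, then $\deg(F(\cdot,t),O_t,0)$ does not depend on $t$.
\end{prop}

\begin{lem}\label{def}
For every $n$, $\Phi(v)\to-\infty$ as $\|v\|\to\infty$ in $E_n$. If $a'<a\le b$
and $\Phi_n$ has no critical value in $[a,b]$, then there is a continuous flow
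$\eta_t$ on $E_n$, along which $\Phi$ does not increase, such that
\[
\eta_t(v)=v\ \text{ if }\Phi(v)\le a',\qquad
\Phi(\eta_1(v))<a\ \text{ if }\Phi(v)\le b.
\]
If $\Phi$ is even, then $\eta_t$ can be chosen odd.
\end{lem}

\begin{proof}
Let $v_j\in E_n$ with $\|v_j\|\to\infty$. We may assume that $v_j/\|v_j\|$
converges a.e.\ to a nonzero function. By \eqref{G} and Proposition
\ref{pf}\,(1), $G(f(t))/t^2\to\infty$ as $|t|\to\infty$. Fatou's lemma gives
\[
\frac{\Phi(v_j)}{\|v_j\|^2}\le\frac12-\int\frac{G(f(v_j))}{\|v_j\|^2}\to-\infty.
\]
In particular, $K=\Phi_n^{-1}[a,b]$ is compact. Gluing constant vectors by a
partition of unity, we find a smooth vector field $W$, compactly supported in
$\{\Phi_n>a'\}$, with $\langle\Phi_n',W\rangle\le0$ everywhere and
$\langle\Phi_n',W\rangle<a-b$ on $K$. Let $\eta_t$ be its flow. In the even
case, first replace $W(v)$ by $\frac12(W(v)-W(-v))$.
\end{proof}

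Let $\ell\ge0$ be the number of negative eigenvalues of $-\Delta+V$, counted
with multiplicity, and let $P_k$ be the $L^2$-orthogonal projection onto $E_k$.
Put
\[
|u|_*=|u|_2+|u|_p,\qquad \tau(v)=|f(v)|_*.
\]
By Proposition \ref{pf}, $\tau$ and $v\mapsto P_kf(v)$ are continuous on $X$.
The following estimate serves both theorems.

\begin{lem}\label{low}
There are constants $C_0>0$ and $\beta_k>0$ $(k\ge\ell)$, with
$\beta_k\to\infty$, such that
\[
\Phi(v)\ge\beta_k\tau(v)^4-C_0\tau(v)^\mu\qquad
\text{if }v\in X,\ P_kf(v)=0,\ \tau(v)\le1.
\]
\end{lem}

\begin{proof}
For $u\in X$ with $u^2\in H^1$, let
\[
S(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)+\frac14\int|\nabla(u^2)|^2.
\]
If $k\ge\ell$ and $P_ku=0$, both terms are nonnegative. Define
\[
\beta_k=\inf\{S(u):P_ku=0,\ |u|_*=1\}.
\]
Suppose that $P_{k_n}u_n=0$, $k_n\ge\ell$, $|u_n|_*=1$ and $S(u_n)$ is bounded.
Then Lemma \ref{cpt} applies, and a subsequence converges in $L^2\cap L^p$ to
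some $u$ with $|u|_*=1$. If $S(u_n)\to0$, then $u^2$ is constant, so $u=0$. If
$k_n\to\infty$, then $u$ is orthogonal to every $\phi_i$, so again $u=0$. Both
cases are impossible. Hence $\beta_k>0$ and $\beta_k\to\infty$.

Now let $u=f(v)$, with $P_ku=0$ and $0<t=|u|_*\le1$. The two terms of $S$ are
homogeneous of degrees $2$ and $4$, so $S(u)\ge t^4S(u/t)\ge\beta_kt^4$. Since
$2<\mu\le p$, we have $|u|_\mu\le t$, and \eqref{G} gives
$\int G(u)\le C_0t^\mu$. Finally, $\Phi(v)=S(u)-\int G(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $\mu>4$, Lemma \ref{low} provides $r,\alpha>0$ such that
\begin{equation}\label{pos}
P_\ell f(v)=0\quad\Longrightarrow\quad
\begin{cases}
\Phi(v)\ge0&\text{if }\tau(v)\le r,\\
\Phi(v)\ge\alpha&\text{if }\tau(v)=r.
\end{cases}
\end{equation}
As $f'(0)=1$, we have $t^2-f^2(t)\le\varepsilon t^2+C_\varepsilon|t|^q$ for
every $\varepsilon>0$. So if $\ell\ge1$ and $y\to0$ in $E_\ell$, then
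\[
\Phi(y)\le\frac12\int\big(|\nabla y|^2+Vy^2\big)+\frac m2\int\big(y^2-f^2(y)\big)
\le\Big(\frac{\lambda_\ell}2+o(1)\Big)|y|_2^2.
\]
After decreasing $\alpha$, we thus have a closed ball $D\subset E_\ell$ centered
at $0$ with $\Phi\le0$ on $D$ and $\Phi\le-\alpha$ on $\partial D$. If $\ell=0$,
take $D=\{0\}$ and $\partial D=\emptyset$.

Assume that $0$ is the only bounded critical point of $\Phi$. By Lemma
\ref{lim}, for each $b\ge\alpha$ and all sufficiently large $n$,
\begin{equation}\label{none}
\Phi_n\text{ has no critical value in }(-\infty,-\alpha]\cup[\alpha,b].
\end{equation}

\emph{Step 1: move $D$ to negative levels.} Fix $k>\ell$ such that $\Phi_k$ has
no critical value in $(-\infty,-\alpha]$. Choose $R>0$ such that $\Phi(v)<0$
for all $v\in E_{k+1}$ with $|v|_2\ge R$, and then $a<-\alpha$ such that
$\Phi(v)\ge a$ for all $v\in E_k$ with $|v|_2\le R$. Lemma \ref{def}, applied
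in $E_k$ to $[a,-\alpha]$, gives a flow $\eta_t$ with $|\eta_1(y)|_2>R$ for
$y\in\partial D$. Define $h:D\times[0,2]\to E_{k+1}$ by
\[
h(y,t)=\begin{cases}
\eta_t(y),&0\le t\le1,\\
\eta_1(y)+(t-1)R\phi_{k+1},&1\le t\le2.
\end{cases}
\]
Because $\phi_{k+1}$ is orthogonal to $E_k$, we have
\begin{equation}\label{bd}
h(y,0)=y,\qquad \Phi(h(y,t))<0\quad\text{if }y\in\partial D\text{ or }t=2.
\end{equation}

\emph{Step 2: push the homotopy below $\alpha$.} Take $b\ge\alpha$ with
$\Phi\circ h\le b$, and $n>k$ for which \eqref{none} holds. Let $\zeta$ be the
time-one map given by Lemma \ref{def} in $E_n$, for the interval $[\alpha,b]$
and $a'=0$. It fixes the points of $E_n$ where $\Phi\le0$. Hence
$H=\zeta\circ h$ still satisfies \eqref{bd}, and $\Phi\circ H<\alpha$
everywhere.

\emph{Step 3: compare degrees.} If $\ell=0$, then \eqref{pos} and \eqref{bd}
force the path $H(0,\cdot)$ to cross $\{\tau=r\}$, where $\Phi\ge\alpha$. This
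contradicts Step 2. If $\ell\ge1$, put
\[
F(y,t)=P_\ell f(H(y,t)),\qquad
O=\{(y,t)\in(D\setminus\partial D)\times[0,2]:\tau(H(y,t))<r\}.
\]
At a zero of $F$ in $\overline O$ we have $0\le\Phi(H)<\alpha$. By \eqref{pos}
and \eqref{bd}, such a zero has $\tau(H)\ne r$, $y\notin\partial D$ and $t\ne2$.
Proposition \ref{deg} therefore yields
\[
\deg(F(\cdot,0),O_0,0)=\deg(F(\cdot,2),O_2,0)=0.
\]
On the other hand, $0\in O_0$, and $\int F(y,0)\,y=\int f(y)y>0$ for $y\ne0$.
So $F(\cdot,0)$ is linearly homotopic to the identity without zeros on
$\partial O_0$, and its degree is $1$. This contradiction shows that $\Phi$ has
a bounded critical point $v\ne0$, and $f(v)$ is a nontrivial solution.
\end{proof}

\begin{rem}
The argument avoids two steps of \cite{LZ} which are not valid for every
potential satisfying $(V)$. Let $N=3$, $V=|x|^2$, $0\ne\psi\in C_c^\infty$, and
let $e$ be a unit vector. For $v_j=\psi(j(x-je))$, both $\|v_j\|^2$ and
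$\int V(v_j^2-f^2(v_j))$ are comparable to $1/j$. So the expansion
$\int Vf^2(v)=\int Vv^2+o(\|v\|^2)$ fails as $\|v\|\to0$. For
$v_j=j\psi(j^2(x-j^{5/2}e))$, the numbers $A(v_j)$ are bounded while
$\|v_j\|\to\infty$. So a bound on $A$ alone gives no bound in $X$.
\end{rem}

\section{Multiplicity result}\label{s4}

Here the degree argument is replaced by the Borsuk-Ulam theorem.

\begin{prop}[{see \cite[\S4]{De}}]\label{BU}
If $U$ is a bounded, symmetric, open neighborhood of $0$ in $\R^{k+1}$, then
every odd continuous map $\partial U\to\R^k$ has a zero.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t2}]
Now $\Phi$ is even. Given $\alpha>0$, choose $k>\ell$ with
$\beta_k-C_0\ge\alpha$, and then $b\ge\alpha$ with $\Phi\le b$ on $E_{k+1}$. We
claim that $\Phi_n$ has a critical value in $[\alpha,b]$ for every $n>k$.

If not, Lemma \ref{def} with $a'=0$ gives an odd continuous map
$\zeta:E_n\to E_n$ which is the identity outside a bounded set and satisfies
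$\Phi\circ\zeta<\alpha$ on $E_{k+1}$. The set
\[
U=\{v\in E_{k+1}:\tau(\zeta(v))<1\}
\]
is a symmetric open neighborhood of $0$. It is bounded, because
$|v|_2\le\tau(v)+\tau(v)^2$ by Proposition \ref{pf}\,(1). By Proposition
\ref{BU}, there is $v\in\partial U$ with $P_kf(\zeta(v))=0$. Since
$\tau(\zeta(v))=1$, Lemma \ref{low} gives
$\Phi(\zeta(v))\ge\beta_k-C_0\ge\alpha$. This contradiction proves the claim.

Lemma \ref{lim} now yields a bounded critical point $v$ of $\Phi$ with
$J(f(v))=\Phi(v)\ge\alpha$. As $\alpha$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
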